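\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hfill $\Box$\\}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\cB}{{\cal B}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cT}{{\cal T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\ol}{\overline}

\title{Traces, pure infiniteness and stability for $C^*$-algebras of
groupoids and dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

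\begin{document}
\maketitle

\begin{abstract}
The $C^*$-algebra of a singly generated dynamical system is shown to be
purely infinite if and only if it is traceless, provided that either the
space is finite dimensional or the system is minimal. In particular, every
simple topological graph algebra is stably finite or purely infinite. The
finite dimensional result holds for all amenable, essentially principal
\'etale groupoids. For amenable \'etale groupoids with finite dimensional
unit space, stability is characterized by the absence of unital quotients
and bounded traces. An example shows that both characterizations fail for
general singly generated dynamical systems.
\end{abstract}

\section{Introduction}

A singly generated dynamical system (SGDS) in the sense of J.\ Renault
\cite{Ren:cuntz} is a pair $(X,T)$, where $X$ is a second countable, locally
compact Hausdorff space and $T$ is a local homeomorphism between open subsets
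of $X$. It gives rise to an amenable \'etale groupoid $G(X,T)$ and to a
nuclear $C^*$-algebra $C^*(X,T)$. J.\ Hjelmborg \cite{Hje} set the goal of
describing the systems for which $C^*(X,T)$ is purely infinite. He proved that
the algebras of locally finite graphs without sinks and the Exel-Laca algebras
are purely infinite exactly when they are traceless. He also proved that the
former are stable exactly when they have neither unital quotients nor bounded
traces. Our purpose is to find out how far these two theorems extend.

We use pure infiniteness in the sense of E.\ Kirchberg and M.\ R{\o}rdam
\cite{KR}, that is,
\[
a\oplus a\lesssim a\quad\mbox{for all } a\in A^+ .
\]
We call $A$ {\em traceless} if lower semicontinuous traces
$A^+\to[0,\infty]$ take no values other than $0$ and $\infty$. Purely infinite
algebras are traceless. The converse fails, even for simple nuclear algebras
\cite{Ror:fin}.

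Hjelmborg's theorems were extended to arbitrary graphs in \cite{HS} and
\cite{Tom}. There has been much recent progress on totally disconnected
spaces. E.\ Glasner and C.\ Liu \cite{GL} proved comparison for actions of
amenable groups by means of clopen matchings. G.\ Elek and \'A.\ Tim\'ar
\cite{ET} proved the dichotomy between almost finiteness and pure infiniteness
for minimal amenable ample groupoids, and C.\ Liu, X.\ Ma and J.\ Wu \cite{LMW}
obtained comparison theorems for ample groupoids under amenability hypotheses.
For other spaces, the closest results concern minimal, surjective,
non-injective local homeomorphisms of compact finite dimensional spaces. Here
pure infiniteness is due to T.\ M.\ Carlsen and K.\ Thomsen \cite{CT}.
Dynamical comparison is due to S.\ Geffen, S.\ Hua and J.\ Kranz \cite{GHK},
who ask whether their results need the dimension hypothesis. The general
criteria of \cite{Ma} and \cite{KMP} take paradoxicality as a hypothesis, and
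also require finitely many ideals or a supply of projections.

In section \ref{groupoids} we consider amenable \'etale groupoids with finite
dimensional unit space. Nothing is assumed about minimality, compactness or
projections. Theorem \ref{stable} characterizes stability for all of them.
Theorem \ref{pi} shows that tracelessness is equivalent to pure infiniteness
for the essentially principal ones. Theorem \ref{periodic} removes this last
hypothesis for a class that includes all systems of finitely many commuting
local homeomorphisms. Its proof uses a recent preprint \cite{OAI}, on which no
other proof depends. For totally disconnected spaces, the comparison result
behind these theorems should be credited to \cite{ET} and \cite{LMW}, and the
reduction to trees in our proof was suggested by \cite{ET}. We give a complete
argument because we need it on subspaces that are not locally compact.

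In section \ref{sgds} the space may be infinite dimensional. By Theorem
\ref{main}, a minimal SGDS has a purely infinite $C^*$-algebra as soon as this
algebra is traceless. This answers the $C^*$-algebraic part of the question in
\cite{GHK}, and it gives a dichotomy for all simple topological graph algebras
(Corollary \ref{dichotomy}). Finally, Theorem \ref{example} provides an SGDS
whose $C^*$-algebra is traceless and has no unital quotient, but is neither
purely infinite nor stable. Thus neither of Hjelmborg's theorems holds for all
systems.

\section{Pure infiniteness and stability of $C^*$-algebras of amenable
groupoids.}
\label{groupoids}

\subsection{Preliminaries}

Throughout, $G$ is a second countable, locally compact, Hausdorff, amenable
\'etale groupoid with unit space $X$ and range and source maps $r,s$. We write
$A=C^*(G)$, and $E\colon A\to C_0(X)$ is the conditional expectation. Dimension
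means covering dimension. For $C\subseteq G$ and $S\subseteq X$ put
$CS=r(C\cap s^{-1}(S))$. Thus $GS$ is the smallest invariant set containing
$S$. An open bisection $B$ defines a homeomorphism
$\theta_B\colon s(B)\to r(B)$. We call $G$ {\em essentially principal} if the
points with trivial isotropy are dense in every closed invariant set.

Amenability is used in the following form (see \cite{ADR}). For every compact
$C\subseteq G$ and every $\e>0$ there is $\xi\in C_c(G)^+$ with
\begin{equation}
\label{amenable}
\sum_{r(h)=x}\xi(h)=1,\qquad \sum_{r(h)=s(g)}|\xi(gh)-\xi(h)|<\e
\end{equation}
for all $x\in s(C)\cup r(C)$ and $g\in C$. It implies that $A$ is nuclear and
$E$ is faithful. It also implies that an open invariant set $O$ gives an ideal
$C^*(G|_O)$ with quotient $C^*(G|_{X\setminus O})$. Consequently each
$a\in A^+$ belongs to the ideal generated by $E(a)$. If $G$ is essentially
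principal, then every ideal has the form $C^*(G|_O)$ \cite{Ren:ideal}.

Let $[a]$ denote the class of $a$ in the Cuntz semigroup of $A$. For an open
set $U\subseteq X$, let $[U]$ be the class of any $f\in C_0(X)^+$ with
$\{f>0\}=U$. The map $U\mapsto[U]$ is monotone and subadditive, is additive on
disjoint sets, and preserves increasing unions. Moreover $[s(B)]=[r(B)]$ for
every open bisection $B$.

A measure on an open set $W\subseteq X$ is {\em invariant} if it is preserved
by $\theta_B$ for all open bisections $B\subseteq G|_W$. Such a measure extends
uniquely to an invariant measure on $GW$. If it is finite, the extension is
finite on compact sets.

\begin{definition}
$G$ is measureless if no open subset of $X$ carries a non-zero finite invariant
measure.
\end{definition}

This property passes to locally closed invariant subsets. Counting measures
show that, in a measureless groupoid, an orbit which meets an open set meets it
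in infinitely many points.

\begin{lemma}
\label{easy}
If $A$ is purely infinite, then $A$ is traceless. If $A$ is traceless, then $G$
is measureless. If $G$ is measureless and essentially principal, then $A$ is
traceless.
\end{lemma}

\bproof
The first statement is \cite[Proposition 5.1]{KR}. Let $\mu$ be a non-zero
finite invariant measure on $W$. Extend it to $GW$, and give mass $\infty$ to
each set not contained in $GW$. Then $a\mapsto\int E(a)\,d\mu$ is a lower
semicontinuous trace that is finite and non-zero on $C_0(W)$.

Conversely, let $G$ be essentially principal, and let $\tau$ be a lower
semicontinuous trace with a finite non-zero value. The elements of trace zero
and the elements of finite trace generate ideals
$C^*(G|_{O_0})\subsetneq C^*(G|_{O_1})$. Since $C_c(O_1)$ lies in the Pedersen
ideal of the latter, $\tau$ induces an invariant Radon measure on $O_1$. This
measure is non-zero because $O_0\ne O_1$. Restrict it to a relatively compact
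open set of positive measure.
\eproof

Let $C\subseteq G$ be compact. A subset of $X$ is {\em $C$-separated} if no
element of $C\setminus X$ has both its range and its source in it. Let
$\Fix(C)$ be the compact set of points $x$ such that $x=r(g)=s(g)$ for some
$g\in C\setminus X$. Every point outside $\Fix(C)$ has a $C$-separated
neighbourhood.

\begin{lemma}
\label{compress}
Let $a\in A^+$ and $\e>0$. There are sets $K\subseteq U\subseteq X$ with $K$
compact and $U$ open, a compact symmetric set $C\subseteq G$, and $n\in\bN$
such that
\[
[(a-\e)_+]\le n[K^\circ],\qquad [W]\le[a]
\]
for every $C$-separated open set $W\subseteq U$. Here $K^\circ$ is the interior
of $K$.
\end{lemma}

\bproof
Since $a$ is in the ideal generated by $E(a)$, we have
$[(a-\e)_+]\le n[(E(a)-2\de)_+]$ for some $n$ and some $\de>0$. Put
$K=\{E(a)\ge2\de\}$ and $U=\{E(a)>\de\}$. Choose a self-adjoint $b\in C_c(G)$
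with $\|a-b\|<\de/4$, and put $C=\supp(b)$. If $W\subseteq U$ is open and
$C$-separated and $h\in C_0(W)^+$, then $hbh=h^2E(b)$. Hence
$hah\ge(\de/2)h^2$.
\eproof

\subsection{Comparison of open sets.}

\subsubsection{General position}

The next lemma is a variant of the general position arguments in \cite{Lin},
\cite{Sza} and \cite{GHK}.

\begin{lemma}
\label{position}
Assume that $\dim X\le d$. There are bases $\cB_0,\dots,\cB_d$ of relatively
compact open sets with the following properties.
\begin{itemize}
\item[(i)] The boundary of each member of each $\cB_j$ meets each orbit in a
finite set.
\item[(ii)] Let $X_j$ be the union of the orbits that miss the boundaries of
all members of $\cB_j$. Then $X=X_0\cup\dots\cup X_d$.
\end{itemize}
In particular, each $X_j$ is an invariant zero-dimensional subspace.
\end{lemma}

\bproof
Choose compact sets $K_n$ and relatively compact open sets $O_n\supseteq K_n$
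such that, whenever $O$ is a neighbourhood of $x$, each residue class modulo
$d+1$ contains an $n$ with $x\in K_n\subseteq O_n\subseteq O$. Let $\Phi_n$ be
the open set of those $\vp\in C_0(X,\bR)$ with $\vp>1$ on $K_n$ and $\vp<1$
off $O_n$. The product $\prod\Phi_n$ is a Baire space.

Fix indices $n_0,\dots,n_d$, open bisections $B_0,\dots,B_d$ and a compact set
$D\subseteq\bigcap s(B_i)$. Suppose that $B_iD\cap B_lD=\emptyset$ whenever
$i\ne l$ and $n_i=n_l$. Since $\dim D\le d$, the continuous maps
$D\to\bR^{d+1}$ that omit $(1,\dots,1)$ are dense. By Tietze's theorem, the
sequences $(\vp_n)$ for which $(\vp_{n_i}\circ\theta_{B_i})_{i=0}^d$ omits
$(1,\dots,1)$ on $D$ form a dense open subset of $\prod\Phi_n$.

Countably many such data account for all $(d+1)$-tuples of distinct pairs
$(n,x)$ whose points $x$ lie in one orbit. Hence there is a sequence $(\vp_n)$
such that, on each orbit, $\vp_n(x)=1$ holds for at most $d$ pairs $(n,x)$. Let
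$\cB_j$ consist of the sets $\{\vp_n>1\}$ with $n\equiv j$ modulo $d+1$.
\eproof

\subsubsection{Flows}

For $\vp\in C_c(G)$ put $s_*\vp(x)=\sum_{s(g)=x}\vp(g)$, and define $r_*\vp$ in
the same way.

\begin{definition}
A compact set $K\subseteq X$ flows into an open set $W\subseteq X$ if there is
$\vp\in C_c(r^{-1}(W))^+$ with $s_*\vp>2$ on $K$ and $r_*\vp<1$ on $X$.
\end{definition}

The following is a form of Tarski's theorem (cf.\ \cite{KMP}).

\begin{lemma}
\label{flow}
If the open set $W$ carries no non-zero finite invariant measure, then every
compact set $K\subseteq GW$ flows into $W$.
\end{lemma}

\bproof
Suppose that $K$ does not flow into $W$. In $C(K,\bR)\oplus C_0(W,\bR)$, the
convex cone of pairs $(s_*\vp|_K,r_*\vp)$ with $\vp\in C_c(r^{-1}(W))^+$ then
misses the open convex cone $\{(f,f')\colon\min f>2\|f'\|\}$. The Hahn-Banach
theorem gives a non-zero positive measure $\mu$ on $K$ and a finite signed
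measure $\nu$ on $W$ with $\mu(s_*\vp)\le\nu(r_*\vp)$ for all such $\vp$.

It follows that $(\theta_B)_*(\mu|_{s(B)})\le|\nu|$ for every open bisection
$B$ with $r(B)\subseteq W$. The least upper bound of all these measures is
finite and invariant. It is non-zero because $K\subseteq GW$.
\eproof

\subsubsection{Matchings}

Fix an invariant zero-dimensional subspace $Y\subseteq X$, open bisections
$B_1,\dots,B_p$, and compact sets $C_i\subseteq B_i$. Write
$\theta_i=\theta_{B_i}$. A {\em weight} is a family of locally constant
functions $f_i\colon Y\to[0,\infty)$ such that $f_i$ vanishes off $s(C_i)$.

The {\em graph} of a weight has as its vertices a left and a right copy of $Y$.
Whenever $f_i(x)>0$, it has an edge with label $i$ and weight $f_i(x)$ joining
the left vertex $x$ to the right vertex $\theta_i(x)$. The {\em load} of a
vertex is the sum of the weights of its edges. Walks are always without
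backtracking, and two parallel edges count as a cycle.

A vertex has at most one edge with a given label. So a walk is determined by
its initial vertex and its sequence of labels. For a given sequence of labels,
the possible initial vertices form a clopen set, and passing to the terminal
vertex maps this set homeomorphically onto a clopen set.

Shifting weight around cycles is a classical way of rounding fractional
matchings (cf.\ \cite{BKS}). The averaging in the next proof is needed because
of isotropy.

\begin{lemma}
\label{cycles}
Let a weight with all right loads less than $1$ be given, and let $L\in\bN$ and
$\eta>0$. There is a weight whose graph is a subgraph of the given one and has
no cycles of length at most $L$, such that the right loads are unchanged and
the left loads are changed by at most $\eta$.
\end{lemma}

\bproof
We treat the finitely many sequences of labels of length at most $L$ one at a
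time, in order of length. So fix a sequence of even length $\ell$, and assume
that there are no cycles shorter than $\ell$. Given $n\in\bN$, it suffices to
destroy the cycles that start at a left vertex and have these labels, while
changing the left loads by at most $1/n$.

Let $S$ be the clopen set of left vertices $x$ at which a walk with these
labels starts. Denote its vertices by $x=x_0,\dots,x_\ell=\omega(x)$ and its
edges by $e_1(x),\dots,e_\ell(x)$. The vertices $x_0,\dots,x_{\ell-1}$ are
distinct. Hence $S$ has a countable partition into clopen sets $D$, for each of
which the sets $\{x_j\colon x\in D\}$, $0\le j<\ell$, are mutually disjoint.
Consecutive labels are different, so the edges $e_j(x)$ with $x\in D$ and
$1\le j\le\ell$ are all distinct.

We go through the sets $D$ in turn. If $x\in D$ and all the edges $e_j(x)$
still have positive weight, let $t(x)$ be the least current weight of an edge
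$e_j(x)$ with $j$ odd. Put $t(x)=0$ at all other points. Then $t$ is locally
constant and $t<1$. Let $D'$ be the clopen set of those $x$ for which
$x,\omega(x),\dots,\omega^n(x)$ are defined, lie in $D$, and give the same
value of $t$. Put
\[
u=\frac tn\sum_{m=0}^{n-1}1_{\omega^m(D')}.
\]
Then $0\le u\le t$, and $u=t$ at the fixed points of $\omega$ in $D$. For
$x\in D$, subtract $u(x)$ from the weight of $e_j(x)$ if $j$ is odd, and add
$u(x)$ to it if $j$ is even.

This creates no new edges, and it destroys all cycles with the given labels
that start in $D$. The right loads do not change. The left loads change by
\[
u\circ\omega^{-1}-u=\frac tn\,(1_{\omega^n(D')}-1_{D'}),
\]
which vanishes off $D$ and is at most $1/n$ in absolute value. Finally, an edge
is affected by at most $\ell$ of the sets $D$, and nearby edges with the same
label can be affected only by the same sets. So the process converges to a
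locally constant weight.
\eproof

The majority rule in the following proof resembles the classical argument that
selects ends of trees in an amenable equivalence relation \cite{AL}.

\begin{lemma}
\label{match}
Let $Y\subseteq X$ be invariant and zero-dimensional, and let $K$ flow into
$W$. Then there are finitely many open bisections whose sources cover $K\cap Y$
and whose ranges are mutually disjoint subsets of $W$.
\end{lemma}

\bproof
Let $\vp$ be as in the definition of flowing. Write it as a finite sum of
positive functions with compact supports $C_i$ in open bisections
$B_i\subseteq r^{-1}(W)$. Regard these as functions of the source, and
approximate them on $Y$ uniformly from below by non-negative locally constant
functions. We get a weight whose right loads are less than $1$, and whose left
loads on $K\cap Y$ are bounded below by a constant greater than $2$.

Choose $\xi$ as in (\ref{amenable}) for $C=\bigcup_i(C_i\cup C_i^{-1})$ and
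$\e=1/6$. Let $M$ bound the number of elements of $\supp(\xi)$ with a given
source. By Lemma \ref{cycles} we may assume that the graph has no cycles of
length at most $2M$. Each edge has weight less than $1$, so every left vertex
in $K\cap Y$ has at least three edges.

Let $v$ be a vertex with at least one edge. Let $\cT_v$ be the tree of walks
starting at $v$, rooted at the trivial walk. A walk $q$ determines an element
$g_q\in G$ whose source is $v$ and whose range is the terminal vertex of $q$.
For $h\in r^{-1}(v)$, define $F_h$ on $\cT_v$ by $F_h(q)=\xi(g_qh)$. The walks
with $F_h(q)>0$ have at most $2M$ different terminal vertices, whereas a walk
of length $2M$ visits $2M+1$ different vertices. So for $0<t<\xi(h)$, the
component $\Sigma_{h,t}$ of the root in $\{F_h>t\}$ consists of walks of length
less than $2M$. Let $\lambda_{h,t}$ be the uniform probability measure on
$\Sigma_{h,t}$, and define a probability measure on $\cT_v$ by
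\[
\zeta_v=\sum_{r(h)=v}\int_0^{\xi(h)}\lambda_{h,t}\,dt .
\]
For an edge $e$ at $v$, let $m(v,e)$ be the $\zeta_v$-measure of the set of
walks that begin with $e$. Clearly $\sum_e m(v,e)\le1$.

For a fixed label of $e$, the number $m(v,e)$ depends continuously on $v$.
Indeed, the labelled ball of radius $2M$ in $\cT_v$ is locally constant in $v$.
Moreover, the set of $t$ for which $\Sigma_{h,t}$ is a given subtree $\Sigma$
has length $(\min_\Sigma F_h-\max_{\partial\Sigma}F_h)_+$. Here
$\partial\Sigma$ is the set of outer neighbours of $\Sigma$, and an empty
maximum is $0$.

Suppose that $e$ joins $v$ to $v'$. Changing the root identifies $\cT_v$ with
$\cT_{v'}$, and $F_h$ with $F_{g_eh}$. For $t<\min(\xi(h),\xi(g_eh))$ we then
have $\Sigma_{h,t}=\Sigma_{g_eh,t}$. By (\ref{amenable}), the measures
$\zeta_v$ and $\zeta_{v'}$ differ by less than $1/6$ on every set. Applying
this to one side of $e$ gives
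\[
m(v,e)+m(v',e)>5/6 .
\]

Call an edge $e$ with right vertex $y$ {\em selected} if $m(y,e)>1/2$. A right
vertex has at most one selected edge. If an edge $e$ at the left vertex $x$ is
not selected, then $m(x,e)>1/3$, and this can happen for at most two edges at
$x$. So every $x\in K\cap Y$ has a selected edge.

Let $Q_i$ be the set of right vertices with a selected edge labelled $i$. The
sets $Q_i$ are disjoint and open in $Y$. Since $X$ is metrizable, they extend
to disjoint open subsets $\tilde Q_i$ of $X$. The bisections
$B_i\cap r^{-1}(\tilde Q_i)$ have the required properties.
\eproof

\begin{proposition}
\label{comparison}
Assume that $\dim X\le d$, and let $K\subseteq X$ be compact.
\begin{itemize}
\item[(i)] If $K$ flows into each of $W_0,\dots,W_d$, then
$[K^\circ]\le[W_0]+\dots+[W_d]$.
\item[(ii)] If $G$ is measureless, $W$ is open and $K\subseteq GW$, then
$N[K^\circ]\le(d+1)[W]$ for all $N\in\bN$.
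\end{itemize}
\end{proposition}

\bproof
For (i), apply Lemma \ref{match} to $X_j$ and $W_j$ for $j=0,\dots,d$. The
sources of all the resulting bisections cover $K$.

For (ii), form the product of $G$ with the full equivalence relation on
$\{1,\dots,N\}$. It is measureless and its $C^*$-algebra is $M_N(A)$. Apply
Lemma \ref{flow} and (i) to $K\times\{1,\dots,N\}$ and $W\times\{1\}$.
\eproof

\subsection{Stable $C^*$-algebras of amenable groupoids.}

\begin{theorem}
\label{stable}
Let $G$ be a second countable, Hausdorff, amenable \'etale groupoid with finite
dimensional unit space $X$. Then the following are equivalent.
\begin{itemize}
\item[(a)] $C^*(G)$ is stable.
\item[(b)] $C^*(G)$ has neither a non-zero unital quotient nor a tracial state.
\item[(c)] $X$ has neither a non-empty compact invariant subset nor an
invariant probability measure.
\end{itemize}
\end{theorem}

\bproof

{\bf (a) $\Rightarrow$ (b):} This holds for every $C^*$-algebra.

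{\bf (b) $\Rightarrow$ (c):} A compact invariant set $F$ gives the unital
quotient $C^*(G|_F)$. An invariant probability measure $\mu$ gives the tracial
state $\mu\circ E$.

{\bf (c) $\Rightarrow$ (a):} Let $L\subseteq X$ be compact and put
$W=X\setminus L$. The set $X\setminus GW$ is compact and invariant, so $GW=X$.
A finite invariant measure on $W$ therefore extends to a finite invariant
measure on $X$, and must be zero. By Lemma \ref{flow}, every compact set $K$
flows into $X\setminus L$, and hence into a relatively compact open subset of
it. Taking $L$ larger and larger, we find disjoint open sets
$W_0,\dots,W_d\subseteq X\setminus K$ into each of which $K$ flows, where
$d=\dim X$. Proposition \ref{comparison} gives $[K^\circ]\le[X\setminus K]$.

By \cite[Theorem 2.1 and Proposition 2.2]{HR}, a separable $C^*$-algebra is
stable if the elements $y^*y$ with $y^*y\perp yy^*$ are dense in its positive
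cone. The elements $eae$ with $a\in A^+$ and $e\in C_c(X)^+$ are dense in
$A^+$. Given such an element, let $K$ be a compact neighbourhood of $\supp(e)$,
and choose $e'\in C_c(K^\circ)^+$ equal to $1$ on $\supp(e)$. Since
$[e']\le[X\setminus K]$, there is $z\in A$ such that $z^*z=(2e'-1)_+$ and
$zz^*$ lies in the hereditary subalgebra generated by $C_0(X\setminus K)$. Then
$y=z(eae)^{1/2}$ satisfies $y^*y=eae$ and $y^*y\perp yy^*$.
\eproof

\subsection{Purely infinite $C^*$-algebras of amenable groupoids.}

\subsubsection{Essentially principal groupoids}

To pass from open sets to arbitrary positive elements we need a marker lemma,
in the spirit of \cite{Sza}. We keep the notation of Lemma \ref{position}.

Let $D\subseteq G$ be compact and symmetric, and let $V_1,\dots,V_p\in\cB_j$ be
$D$-separated. Put
\begin{equation}
\label{greedy}
W=\bigcup_{i=1}^p\Big(V_i\setminus\bigcup_{l<i}D\ol{V_l}\Big).
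\end{equation}
This set is open and $D$-separated. It meets every orbit in $X_j$ that meets
some $V_i$. Indeed, for the least such $i$, the orbit misses $\ol{V_l}$ for all
$l<i$.

\begin{lemma}
\label{marker}
Let $G$ be measureless and essentially principal, with $\dim X\le d$. Let $U$
be open, let $K\subseteq GU$ be compact, let $C\subseteq G$ be compact and
symmetric, and let $0\le j\le d$. Then there are disjoint open sets
$W,U'\subseteq U$ such that $W$ is $C$-separated and
\[
K\cap X_j\subseteq GW,\qquad CW\cap U'=\emptyset,\qquad GU'=GU.
\]
\end{lemma}

\bproof
Choose a compact set $L\subseteq U$ with $K\subseteq GL^\circ$, and enlarge $C$
so that it contains $L$. Put $\Delta=\max_x|Cx|$. The orbit of each $x\in L$
has infinitely many points in $U$. By compactness there is a compact set
$C'\subseteq G$ with $|C'x\cap U|>\Delta$ for all $x\in L$. Let $D_0$ be a
symmetric, relatively compact open set containing $C\cup CC'$, and let $D$ be
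its closure.

Every orbit that meets $L^\circ$ also meets $L^\circ\setminus\Fix(D)$.
Otherwise $\Fix(D)$ would contain a non-empty open subset of the closure of
that orbit. So there are $V_1,\dots,V_p\in\cB_j$, whose closures are
$D$-separated subsets of $L$, such that $K\subseteq\bigcup_iGV_i$. Define $W$
by (\ref{greedy}), and put
\[
Z=\bigcup_{i=1}^p\Big(\ol{V_i}\setminus\bigcup_{l<i}D_0V_l\Big),\qquad
U'=U\setminus CZ .
\]
The set $Z$ is compact, and $W\subseteq Z\subseteq CZ$. It only remains to show
that an orbit which meets $U$ also meets $U'$.

This is clear if the orbit has only finitely many points in $Z$, so assume that
it has infinitely many. If two distinct points of $Z$ are joined by an element
of $D_0$, then one of them lies in some $\partial V_l$. The orbit contains only
finitely many such boundary points. Hence it contains a point $z\in Z$ with
$D_0z\cap Z\subseteq\{z\}$. If $C'z$ meets $Cz'$ for some $z'\in Z$, then
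$z'\in CC'z$, and so $z'=z$. Thus at most $\Delta$ points of $C'z$ lie in $CZ$,
and $C'z$ meets $U'$.
\eproof

\begin{theorem}
\label{pi}
Let $G$ be a second countable, Hausdorff, amenable, essentially principal
\'etale groupoid with finite dimensional unit space. Then the following are
equivalent.
\begin{itemize}
\item[(a)] $C^*(G)$ is purely infinite.
\item[(b)] $C^*(G)$ is traceless.
\item[(c)] $G$ is measureless.
\end{itemize}
\end{theorem}

\bproof

{\bf (a) $\Rightarrow$ (b) $\Rightarrow$ (c):} See Lemma \ref{easy}.

{\bf (c) $\Rightarrow$ (a):} Put $d=\dim X$. Let $a\in A^+$ and $\e>0$, and
take $K,U,C,n$ from Lemma \ref{compress}. Apply Lemma \ref{marker} repeatedly,
replacing $U$ by $U'$ each time and letting $j$ run cyclically through
$0,\dots,d$. The union of $d+1$ consecutive sets $W$ obtained in this way meets
the orbit of every point of $K$.

We thus get $2n(d+1)$ disjoint open sets, each meeting the orbit of every point
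of $K$, whose union $\tilde W$ is a $C$-separated subset of $U$. By Lemma
\ref{flow} and Proposition \ref{comparison}(i),
\[
2[(a-\e)_+]\le2n[K^\circ]\le[\tilde W]\le[a].
\]
As $\e$ is arbitrary, $a\oplus a\lesssim a$.
\eproof

\subsubsection{Abelian isotropy}

In this subsection we use two further results.
\begin{itemize}
\item[(I)] Let $B$ be a separable nuclear $C^*$-algebra. Suppose that there is
$m\ge1$ with $2m[b]\le m[b]$ for all $b\in B^+$. Then $B$ is purely infinite
and $B\cong B\otimes\cO_\infty$ (the preprint \cite{OAI}).
\item[(II)] A separable $C(\bT)$-algebra absorbs $\cO_\infty$ if all its fibres
do (\cite[Theorem 4.6]{HRW}).
\end{itemize}

\begin{theorem}
\label{periodic}
Theorem \ref{pi} remains true if essential principality is replaced by the
following hypothesis: there is a continuous cocycle $c$ from $G$ into a
finitely generated abelian group $\Gamma$ that is injective on each isotropy
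group.
\end{theorem}

\bproof
Let $G$ be measureless, and put $d=\dim X$. We must show that $A$ is purely
infinite. Since $\Gamma$ is Noetherian, we may assume that the theorem holds
for all proper quotients of $\Gamma$. Let $a\in A^+$ and $\e>0$, and take
$U,C$ from Lemma \ref{compress}. Put $O=G(U\setminus\Fix(C))$ and
$F=GU\setminus O$.

\begin{description}
\item[Claim:] $C^*(G|_F)$ is purely infinite.
\end{description}
{\bf Proof of claim:} Pure infiniteness is preserved by inductive limits and by
extensions \cite[Section 4]{KR}. By Zorn's lemma it therefore suffices to find,
in each non-empty closed invariant subset $F'$ of $F$, a non-empty open
invariant subset whose algebra is purely infinite.

The non-empty open subset $F'\cap U$ of $F'$ lies in $\Fix(C)$. Cover
$C\setminus X$ by finitely many compact sets, each contained in a bisection on
which $c$ is constant. By Baire's theorem there are $\gamma\ne0$ and a
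non-empty open set $V\subseteq F'$ such that each $x\in V$ has an isotropy
element of degree $\gamma$ which depends continuously on $x$.

Let $H=G|_{GV}$. Each unit $x$ of $H$ has exactly one isotropy element
$\zeta(x)$ of degree $\gamma$. The elements $\zeta(x)$ form a bisection, which
defines a central unitary multiplier $u$ of $C^*(H)$. Their powers form a
clopen normal subgroupoid of $H$. The quotient $H'$ is Hausdorff, \'etale,
amenable and measureless. The induced cocycle $H'\to\Gamma/\bZ\gamma$ is
injective on isotropy groups. So $C^*(H')$ is purely infinite by the inductive
hypothesis.

Summation over cosets identifies $C_c(H)/(u-1)C_c(H)$ with $C_c(H')$. Hence
$C^*(H')$ is the fibre at $1$ of the $C(\bT)$-algebra structure that $u$
defines on $C^*(H)$. Every point of the spectrum of $u$ has the form
$\chi(\gamma)$ for a character $\chi$ of $\Gamma$, and multiplication by
$\chi\circ c$ is an automorphism taking $u$ to $\chi(\gamma)u$. So all non-zero
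fibres are isomorphic. By (I) and (II), $C^*(H)$ is purely infinite, and the
claim follows.

\medskip
Let $K'\subseteq O$ be compact. For each $j$, formula (\ref{greedy}) with $D=C$
gives a $C$-separated open set $W_j\subseteq U$ with
$K'\cap X_j\subseteq GW_j$. Proposition \ref{comparison}(ii), applied to
$\bigcup_jW_j$, shows that
\begin{equation}
\label{ideal}
n'[(K')^\circ]\le(d+1)^2[a]\quad\mbox{for all } n'\in\bN .
\end{equation}

The element $a'=(a-\e)_+$ lies in $C^*(G|_{GU})$. Let $N\in\bN$. By the claim,
$N[a']\le[a']$ holds modulo $C^*(G|_O)$. Lifting this relation after a cut-down
gives
\[
N[(a-2\e)_+]\le[a']+n'[(K')^\circ]
\]
for some $n'$ and some compact $K'\subseteq O$. Put $m=1+(d+1)^2$. By
(\ref{ideal}) we have $N[(a-2\e)_+]\le m[a]$. Taking $N=2m$ and letting
$\e\to0$ gives $2m[a]\le m[a]$. Now apply (I).
\eproof

The Deaconu-Renault groupoid of $k$ commuting local homeomorphisms of $X$ is
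amenable \cite[Lemma 3.5]{SW}, and its canonical cocycle into $\bZ^k$ is
injective on isotropy groups. So Theorem \ref{periodic} applies to it whenever
$X$ is finite dimensional. In particular, it applies to every row-finite
$k$-graph without sources, whether aperiodic or not.

\section{Purely infinite $C^*$-algebras of singly generated dynamical systems.}
\label{sgds}

\subsection{Preliminaries}

Now let $G=G(X,T)$. Its elements are the triples $(x,m-n,y)$ with $T^mx=T^ny$,
and such a triple has range $x$ and source $y$. The basic open bisections are
obtained by fixing $m$ and $n$, and restricting $x$ and $y$ to open sets on
which $T^m$ and $T^n$ are injective. The groupoid $G$ is amenable
\cite[Proposition 2.4]{Ren:cuntz}. We write $T^n(U)$ for
$T^n(U\cap\dom(T^n))$, and we let $\bN$ include $0$. The system is
{\em minimal} if every orbit of $G$ is dense.

\begin{lemma}
\label{free}
If $G(X,T)$ is measureless, then it is essentially principal.
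\end{lemma}

\bproof
Suppose not. By Baire's theorem there are $m>n$ such that $T^m=T^n$ on a
non-empty open subset $V$ of some closed invariant set $F$. The set $T^n(V)$ is
open in $F$ and is fixed pointwise by $T^{m-n}$. So each orbit meets it in at
most $m-n$ points. This is impossible, since $G|_F$ is measureless.
\eproof

\subsection{Minimal systems.}

In this subsection $(X,T)$ is minimal and $G$ is measureless. The dimension of
$X$ is arbitrary, so Proposition \ref{comparison} is not available.

We say that $x$ lies {\em below} $y$ at {\em depth} $n$ if $T^nx=y$. For an
open set $U$ put
\[
D(y,U)=\{n\in\bN\colon y\in T^n(U)\}.
\]
The point $y$ is {\em rich} if $D(y,U)$ is infinite with bounded gaps for every
non-empty open set $U$.

\begin{lemma}
\label{rich}
There is an open set $Z$ of rich points which contains two distinct points with
the same image under $T$.
\end{lemma}

\bproof
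Let $K$ be a compact set with non-empty interior $O$. By Lemma \ref{flow}, $K$
flows into $O$ by means of some function $\vp$. Put $C=\supp(\vp)$. Then
$r(C)\subseteq O$, and summing $\vp$ shows that $|CS|\ge2|S|$ for every finite
set $S\subseteq K$.

Write $C$ as a union of $p_0$ compact sets $C_i$, where $C_i$ lies in a basic
bisection with exponents $m_i,n_i\le L$, and $L\ge1$. Let $Q\subseteq\dom(T)$
be the compact union of the sets $T^j(r(C_i))$, $j<m_i$, and $T^j(s(C_i))$,
$j<n_i$. Put $p=p_0L$. Let $Z$ be the set of points that have more than $p$
points of $O$ below them. This set is open, and $T(Z)\subseteq Z$. It is
non-empty, because an orbit has infinitely many points in $O$, and any finitely
many points of an orbit lie below a common point.

We show that each $z\in Z$ is rich. If $z$ is periodic, its whole orbit lies
below it, and richness follows from minimality. Otherwise the points below $z$
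form a tree with edges $\{w,Tw\}$, and each of them has a unique depth. Call
$g\in C_i$ {\em bad} if $s(g)$ lies below $z$ at a depth less than $n_i$. Since
$T^{n_i}$ is injective on $s(C_i)$, there are at most $p$ bad elements.

Suppose that $g\in C$ is not bad and that $s(g)$ lies below $z$. Then $r(g)$
lies below $z$, and the depths of the two points differ by at most $L$.
Moreover, they are joined in the tree by edges $\{w,Tw\}$ with $w\in Q$.

Let $S_0$ consist of $p+1$ points of $O$ below $z$. Let $S_{k+1}$ be the set of
ranges of those elements of $C$ that are not bad and have their source in
$S_k$. Then $|S_{k+1}|\ge2|S_k|-p$. Hence, for some constant $L_0$,
\begin{equation}
\label{growth}
|S_k|\ge2^k,\quad\mbox{and all points of $S_k$ have depth at most $L_0+Lk$.}
\end{equation}

The map $T$ is boundedly finite-to-one on $Q$. So the infinite set
$\bigcup_kS_k$ lies in finitely many subtrees of bounded valence, and therefore
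has unbounded depth. Each step changes the depth by at most $L$. Thus $D(z,O)$
is infinite with bounded gaps.

Now let $U$ be non-empty and open. By minimality and compactness there is $L'$
such that each $x\in K$ satisfies $T^mx=T^nx'$ for some $x'\in U$ and some
$m,n\le L'$. So every element of $D(z,O)$ greater than $L'$ is within $L'$ of
an element of $D(z,U)$. This proves that $z$ is rich.

Finally, suppose that $T$ is injective on $Z\cap\dom(T)$. Then every power of
$T$ is injective on $Z$, where defined. Since $T(Z)\subseteq Z$ and the system
is minimal, $K$ is covered by finitely many open sets, say $q$, each of which
is mapped injectively into $Z$ by some power of $T$. Every power of $T$ is
injective on each of these sets. So a point has at most $q$ points of $K$ below
it at each depth. By Lemma \ref{free} there is a non-periodic $z\in Z$. For
this point, (\ref{growth}) gives $2^k\le q(L_0+Lk+1)$ for all $k$, which is
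absurd.
\eproof

\begin{lemma}
\label{siblings}
Let $y_0$ and $y_1$ be rich points with $Ty_0=Ty_1$, and let $U$ be non-empty
and open. Then $D(y_0,U)\cap D(y_1,U)$ is infinite.
\end{lemma}

\bproof
Choose $\ell$ such that $D(y_1,U)$ meets every interval of $\ell$ consecutive
numbers in $\bN$. Choose $y\in X$ and $t\in\bN$ for which the set
$F=D(y,U)\cap[t,t+\ell)$ has the largest possible cardinality. The open set
$U'=\bigcap_{n\in F}T^n(U)$ contains $y$, so $D(y_0,U')$ is infinite.

Let $j\in D(y_0,U')$, and put $J=[j+t,j+t+\ell)$. Then $D(y_0,U)\cap J$
contains $j+F$. On the other hand,
\[
1+\big(D(y_0,U)\cup D(y_1,U)\big)\subseteq D(Ty_0,U).
\]
By the maximality of $|F|$, the union $D(y_0,U)\cup D(y_1,U)$ has at most $|F|$
elements in $J$. Hence the non-empty set $D(y_1,U)\cap J$ is contained in
$D(y_0,U)$.
\eproof

The next lemma replaces the matchings of section \ref{groupoids}. It uses
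linear combinations of preimages, so no continuous choice of a preimage is
needed.

\begin{lemma}
\label{split}
Let $\sigma_0,\sigma_1\colon V\to\dom(T)$ be continuous sections of $T$ over an
open set $V$, with disjoint ranges. For every open set $U$,
\[
[T(U)]+[\sigma_0^{-1}(U)\cap\sigma_1^{-1}(U)]\le[U].
\]
\end{lemma}

\bproof
Let $g\in C_c(\sigma_0^{-1}(U)\cap\sigma_1^{-1}(U))^+$. Let
$f\in C_c(U\cap\dom(T))^+$ be strictly positive on $\sigma_i(\supp(g))$ for
$i=0,1$. Define $v,w\in C_c(G)$ by $v(x,1,Tx)=f(x)$ and
\[
w(\sigma_0y,1,y)=g(y)f(\sigma_1y),\qquad w(\sigma_1y,1,y)=-g(y)f(\sigma_0y),
\]
with value zero elsewhere. Then $v^*w=0$, and $v^*v$ and $w^*w$ are the
functions on $X$ given by
\[
v^*v(y)=\sum_{Tx=y}f(x)^2,\qquad
w^*w(y)=g(y)^2\big(f(\sigma_0y)^2+f(\sigma_1y)^2\big).
\]
The orthogonal elements $vv^*$ and $ww^*$ lie in the hereditary subalgebra
generated by $C_0(U)$. Hence $[T(\{f>0\})]+[\{g>0\}]\le[U]$. Now take the
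supremum over $f$ and $g$.
\eproof

\subsection{Pure infiniteness.}

\begin{theorem}
\label{main}
Let $(X,T)$ be an SGDS. Assume either that $X$ is finite dimensional, or that
$X$ has only finitely many open invariant subsets (for instance, that the
system is minimal). Then the following are equivalent.
\begin{itemize}
\item[(a)] $C^*(X,T)$ is purely infinite.
\item[(b)] $C^*(X,T)$ is traceless.
\item[(c)] No open subset of $X$ carries a non-zero finite invariant measure.
\end{itemize}
\end{theorem}

\bproof

{\bf (a) $\Rightarrow$ (b) $\Rightarrow$ (c):} See Lemma \ref{easy}.

{\bf (c) $\Rightarrow$ (a):} If $X$ is finite dimensional, use Lemma \ref{free}
and Theorem \ref{pi}. In the other case we may assume that the system is
minimal, because extensions of purely infinite algebras are purely infinite
\cite[Theorem 4.19]{KR}.

By Lemma \ref{rich} there are a non-empty open set $V$ and continuous sections
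$\sigma_0,\sigma_1\colon V\to Z$ of $T$ with disjoint ranges. Let $V'$ be a
non-empty open set with compact closure in $V$. Given a non-empty open set $W$,
put
\[
V_n=\sigma_0^{-1}(T^n(W))\cap\sigma_1^{-1}(T^n(W)).
\]
Lemma \ref{split} gives $[T^{n+1}(W)]+[V_n]\le[T^n(W)]$. Therefore
$[V_0]+\dots+[V_n]\le[W]$ for all $n$.

By Lemma \ref{siblings}, each point of $V$ belongs to infinitely many of the
sets $V_n$. By compactness, $\bN$ can be divided into consecutive finite
intervals such that, for each interval, the corresponding sets $V_n$ cover
$V'$. It follows that
\[
N[V']\le[W]\quad\mbox{for all } N\in\bN .
\]

Now let $a\in A^+$ and $0<\e<\|a\|$, and take $U,C$ from Lemma \ref{compress}.
The set $U$ is non-empty, so by Lemma \ref{free} it contains a non-empty
$C$-separated open set $W$. By minimality, $C_0(V')$ generates $A$ as an ideal.
Hence $[(a-\e)_+]\le n[V']$ for some $n$, and
\[
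2[(a-\e)_+]\le2n[V']\le[W]\le[a].
\]
As $\e$ is arbitrary, $a\oplus a\lesssim a$.
\eproof

\begin{corollary}
\label{dichotomy}
If $C^*(X,T)$ is simple, then it is stably finite or purely infinite. The same
holds for every simple $C^*$-algebra of a second countable topological graph.
\end{corollary}

\bproof
Simplicity implies that the system is minimal. If the algebra is not purely
infinite, it has a lower semicontinuous trace with a finite non-zero value. By
simplicity this trace is faithful and densely defined, so the algebra is stably
finite. The algebra of a topological graph is the algebra of the shift on its
boundary path space \cite{KL}, and this shift is an SGDS.
\eproof

T.\ Katsura \cite{Kat} gave a sufficient condition for a simple topological
graph algebra to be purely infinite. The corollary shows that the absence of
traces is necessary and sufficient. It also shows that R{\o}rdam's simple
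nuclear algebra with a finite and an infinite projection \cite{Ror:fin} is not
a topological graph algebra, as C.\ Schafhauser \cite{Sch} anticipated.

\subsection{An example.}

\begin{theorem}
\label{example}
There is an SGDS $(X,T)$, with $\dom(T)=X$ and $G(X,T)$ principal, such that
$C^*(X,T)$ is traceless and has no non-zero unital quotient, but is neither
purely infinite nor stable.
\end{theorem}

The construction combines two known devices. Traces are removed by maps of the
form $t\mapsto\max(t,t_0)$, as in \cite{Ror:AH}. Comparison is obstructed by
characteristic classes, as in \cite{Vil}. Here the classes come from double
covers, so that no twist on the groupoid is needed.

\subsubsection{Construction}

Let $Y_0$ be a point, and put $Y_{n+1}=Y_n\times\bR P^{2N_n}$. The integers
$N_n\ge1$ are chosen in section \ref{obstruction}. Give each $Y_n$ a metric,
and put $\Omega_n=Y_n\times[0,1)$.

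Once $Y_n$ is defined, and before $N_n$ is chosen, we define a finite set $F_n$
whose elements $f$ carry labels $(z_f,t_f)\in\Omega_n$. Choose a finite set
$Z_n\subseteq Y_n$ whose projection to $Y_j$ is $2^{-n}$-dense for all
$j\le n$. Put $\kappa_n=\prod_{j<n}(2+|F_j|)$, and define numbers
$M_{n,1},\dots,M_{n,n}$ recursively by
\begin{equation}
\label{mult}
M_{n,i}=n\kappa_n\Big(2+|Z_n|\sum_{l<i}M_{n,l}\Big).
\end{equation}
Let $F_n$ have $M_{n,i}$ elements with label $(z,i/(n+1))$, for each $z\in Z_n$
and each $i=1,\dots,n$.

Define a space of edges by
\[
E_n=\big(Y_n\times S^{2N_n}\times[0,1)\big)\sqcup\big(F_n\times\Omega_{n+1}\big).
\]
The edges in the first part are called {\em spherical}. Define
$\alpha\colon E_n\to\Omega_n$ and $\beta\colon E_n\to\Omega_{n+1}$ by
\begin{align*}
\alpha(y,w,t)&=(y,t), & \beta(y,w,t)&=(y,[w],t),\\
\alpha(f,y',t)&=(z_f,\max(t,t_f)), & \beta(f,y',t)&=(y',t).
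\end{align*}
The map $\alpha$ is proper, and $\beta$ is a covering with $2+|F_n|$ sheets.

Let $\Lambda_n$ be the space of infinite paths $(e_n,e_{n+1},\dots)$ with
$e_j\in E_j$ and $\beta(e_j)=\alpha(e_{j+1})$. The map
$\rho_n\colon\Lambda_n\to\Omega_n$ that sends a path to $\alpha(e_n)$ is
proper, so $\Lambda_n$ is locally compact. Deleting the first edge is a
covering map $T\colon\Lambda_n\to\Lambda_{n+1}$, namely the pull-back of
$\beta$. Put $X=\bigsqcup_{n\ge0}\Lambda_n$.

The groupoid $G(X,T)$ is principal. A non-empty invariant set meets all but
finitely many of the sets $\Lambda_n$, so it is not compact. All ideals come
from invariant sets, and hence $C^*(X,T)$ has no non-zero unital quotient.

\begin{lemma}
\label{traceless}
For every choice of the integers $N_n$, the algebra $C^*(X,T)$ is traceless.
\end{lemma}

\bproof
By Lemma \ref{easy} it suffices to show that $G$ is measureless. Suppose that
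an open set $W$ carries a non-zero finite invariant measure $\mu$. The space
$X$ has a base of sets that are mapped homeomorphically, by powers of $T$, onto
sets $\rho_n^{-1}(O)$ with $O\subseteq\Omega_n$ open. So we may assume that
$W=\rho_n^{-1}(O)$. Choose a compact set $L\subseteq O$ such that
$K=\rho_n^{-1}(L)$ has positive measure.

Let $(y_0,t_0)$ be a point of $L$ with the largest second coordinate. Then $O$
contains $O'\times[t_0,t_1)$ for some neighbourhood $O'$ of $y_0$ and some
$t_1>t_0$. For all large $m$ there are $z\in Z_m$ projecting into $O'$ and
$i\le m$ with $t_0<i/(m+1)<t_1$.

Consider a fibre of $T^{m+1-n}\colon\Lambda_n\to\Lambda_{m+1}$ that meets $K$.
It is parametrized by the finite paths $(e_n,\dots,e_m)$ for which $\beta(e_m)$
is a given point $(y',t)$. The second coordinate of $\alpha(e)$ is never less
than that of $\beta(e)$, so $t\le t_0$. For a point of $K$ in this fibre, the
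edge $e_m$ is either spherical or belongs to an $f$ with $t_f\le t_0$. By
(\ref{mult}), the fibre therefore has at most $M_{m,i}/m$ points in $K$.

On the other hand, take for $e_m$ any of the $M_{m,i}$ edges with label
$(z,i/(m+1))$, and take spherical edges for $e_n,\dots,e_{m-1}$. This gives at
least $M_{m,i}$ points of the fibre in $W$. By invariance,
$m\mu(K)\le\mu(W)$ for all large $m$, which is a contradiction.
\eproof

\subsubsection{The obstruction}
\label{obstruction}

Let $P_n$ be the complex vector bundle over $Y_n$ whose fibre at $y$ has as an
orthonormal basis the finite paths $(e_j,\dots,e_{n-1})$, $0\le j\le n$, that
end at $(y,0)$. The empty path is included. Let $Q_n$ be the subbundle spanned
by the paths that consist of $n$ spherical edges. Both $P_0$ and $Q_0$ are the
trivial line bundle.

The permutation bundle of the cover $S^{2N_n}\to\bR P^{2N_n}$ is
$1\oplus\lambda$, where $\lambda$ is the complexified tautological line bundle.
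Sorting paths by their last edge gives, over $Y_{n+1}$,
\begin{equation}
\label{bundles}
P_{n+1}\cong\big(P_n\otimes(1\oplus\lambda)\big)\oplus R_n,\qquad
Q_{n+1}\cong Q_n\otimes(1\oplus\lambda).
\end{equation}
Here $R_n$ is a trivial bundle of rank $1+|F_n|\,\mathrm{rank}(P_n)$. Note that
this rank does not depend on $N_n$.

\begin{lemma}
\label{chern}
The integers $N_n$ can be chosen so that $Q_n\oplus Q_n$ does not embed into
$P_n$ for any $n$.
\end{lemma}

\bproof
Let $x_n=[P_n]-2[Q_n]\in K^0(Y_n)$, and let $k_n\in\bZ$ be its rank. Chern
classes are taken modulo $2$. We arrange by induction that
\begin{equation}
\label{class}
c_i(x_n)\ne0\quad\mbox{for some } i>k_n .
\end{equation}
This prevents $x_n$ from being the class of a vector bundle, and so proves the
lemma. For $n=0$ we have $k_0=-1$ and $c_0(x_0)=1$.

Assume (\ref{class}) for $n$. Consider the formal power series
\[
\Phi(u)=c(x_n)\sum_ic_i(x_n)(1+u)^{k_n-i}
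\]
with coefficients in $H^*(Y_n;\bZ/2)$. By (\ref{bundles}) and the splitting
principle, $c(x_{n+1})=\Phi(c_1(\lambda))$.

The sum in $\Phi$ is not a polynomial in $u$. Indeed, for $i$ as in
(\ref{class}), its component in $H^{2i}$ is a non-zero multiple of a negative
power of $1+u$. Since $c(x_n)$ is invertible, $\Phi$ is not a polynomial
either. The rank $k_{n+1}=2k_n+\mathrm{rank}(R_n)$ does not depend on $N_n$. So
we can choose $N_n>\max(k_{n+1},0)$ such that $u^{N_n}$ has a non-zero
coefficient in $\Phi$.

The class $c_1(\lambda)$ is the square of the generator of
$H^*(\bR P^{2N_n};\bZ/2)$, so $c_1(\lambda)^{N_n}\ne0$. By the K\"unneth
formula, $c_i(x_{n+1})\ne0$ for some $i\ge N_n$.
\eproof

\noindent{\bf Proof of Theorem \ref{example}: }
Choose the integers $N_n$ as in Lemma \ref{chern}. Let $a\in C_0(X)$ be
strictly positive and equal to $1$ on the compact set
$\rho_0^{-1}(Y_0\times\{0\})$. A strictly positive element of a stable algebra
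is properly infinite \cite[Proposition 3.7]{KR}. In view of Lemma
\ref{traceless}, it is therefore enough to show that $a\oplus a\lesssim a$ is
false.

Suppose that it is true. Then $\|v^*av-a\oplus a\|<1/2$ for some row
$v=(v_1,v_2)$ with entries in $C_c(G)$. For large $n$, the $v_i$ are supported
on elements whose range and source lie below a common point of $\Lambda_n$.

Fix a point $w_j$ on each sphere $S^{2N_j}$. For $y\in Y_n$, let
$\iota(y)\in\Lambda_n$ be the path that starts at $(y,0)$ and consists of the
spherical edges through $w_n,w_{n+1},\dots$. The map $\iota$ is continuous. The
fibre of $P_n$ at $y$ is the $\ell^2$-space of the points below $\iota(y)$. In
the regular representation on the orbit of $\iota(y)$, this subspace reduces
$a$, $v_1$ and $v_2$.

Thus these three elements act as continuous endomorphisms of $P_n$, and the
norm inequality holds in each fibre. Since $a$ is the identity on $Q_n$, the
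bundle map $v\colon P_n\oplus P_n\to P_n$ is injective on every fibre of
$Q_n\oplus Q_n$. This contradicts Lemma \ref{chern}.
\eproof

\subsubsection{Remarks}

The example shows that the dimension hypothesis cannot be omitted from Theorems
\ref{stable}, \ref{pi} and \ref{periodic}, and that Theorem \ref{main} needs a
hypothesis of some kind.

Two questions are not settled here. We do not know whether Theorem \ref{pi}
holds for minimal groupoids with infinite dimensional unit space, other than
those of the form $G(X,T)$. We have not decided this even for two commuting
local homeomorphisms. Nor do we know whether, in finite dimension, arbitrary
amenable isotropy can be allowed in Theorem \ref{periodic}.

\end{document}
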